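\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,booktabs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{The}{Theorem}[section]
\newtheorem{Pro}[The]{Proposition}
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Que}[The]{Question}
\theoremstyle{definition}
\newtheorem{Def}[The]{Definition}
\newtheorem{Rem}[The]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Abb}{\mathbb{A}}
\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Jcal}{\mathcal{J}}
\newcommand{\Cfrak}{\mathfrak{C}}
\newcommand{\Jfrak}{\mathfrak{J}}
\newcommand{\abf}{\mathbf{a}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Fix}{Fix}
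\DeclareMathOperator{\tr}{tr}

\title[Curves with simple Jacobians]{A short proof of the classification of automorphism groups of curves with simple Jacobians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mauri determined which groups are automorphism groups of curves with simple Jacobian in characteristic $0$. We give a short proof of both directions of this theorem. The list of groups comes from a trace computation in a division algebra. The cyclic groups of prime power order and the generalized quaternion groups are realized together, by one argument with Dehn twists followed by Hilbert's irreducibility theorem.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Throughout, $k$ is an algebraically closed field of characteristic $0$, and curves are smooth, projective and connected. If a curve $\Ccal/k$ has genus at least $2$ and Jacobian $\Jcal$, then $\Aut(\Ccal)$ is a finite group of units of $\End^0(\Jcal)\coloneqq\End(\Jcal)\otimes\Q$. When $\Jcal$ is simple this is a division algebra, so one expects few groups to appear.

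\begin{Que}\label{que}
Which finite groups are the full automorphism group of a curve over $k$ of genus at least $2$ with simple Jacobian?
\end{Que}

The answer was found by Mauri \cite[Theorem~1.2]{Mau}. Our purpose is to give a simpler proof of it. Write $C_n$ for the cyclic group of order $n$, and
\[
G_{2^n}\coloneqq\bigl\langle\sigma,\tau\bigm|\sigma^{2^{n+1}}=1,\ \tau^2=\sigma^{2^n},\ \tau^{-1}\sigma\tau=\sigma^{-1}\bigr\rangle
\]
for the generalized quaternion group of order $2^{n+2}$.

\begin{The}[Mauri]\label{main}
A finite group is isomorphic to $\Aut(\Ccal)$ for some curve $\Ccal/k$ of genus at least $2$ with simple Jacobian if and only if it is one of the following:
\begin{enumerate}
\item[(i)] $C_{p^n}$, with $p$ prime and $n\ge1$;
\item[(ii)] $C_{pq}$, with $p\ne q$ primes and $pq\ne6$;
\item[(iii)] $G_{2^n}$, with $n\ge1$;
\item[(iv)] the trivial group.
\end{enumerate}
\end{The}

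Most of \cite{Mau} is devoted to realizing the groups in (i) and (iii). We treat them at the same time. Attach to such a group $G$ the data below, taking $p=2$ in the second row.
\[
\begin{array}{ccccc}
\toprule
G & m & t(x) & f(x) & B\\
\midrule
C_{p^n} & p^{n-1} & x^m & x & \{0,\infty\}\\
G_{2^n} & 2^n & x^m+x^{-m} & x(x^m-x^{-m}) & \{2,-2,\infty\}\\
\bottomrule
\end{array}
\]

\begin{The}\label{families}
Let $G$ be $C_{p^n}$ or $G_{2^n}$, with $n\ge1$, and let $L\ge6$ be even. Let $U\subset\Abb^L_\Q$ be the open set of tuples $\abf=(a_1,\dots,a_L)$ whose entries are distinct and not in $B$. Let $\Cfrak_\abf$ be the curve with equation
\begin{equation}\label{eq:family}
y^p=f(x)\prod_{l=1}^{L}\bigl(t(x)-a_l\bigr)^{(-1)^l},
\end{equation}
and let $\Jfrak_\abf$ be its Jacobian. Let $K$ be a number field. For all $\abf\in U(K)$ outside a thin set, hence for a set of density one, the following hold over $\overline K$: the Jacobian $\Jfrak_\abf$ is simple, $\End^0(\Jfrak_\abf)$ is spanned by $G$, and $\Aut(\Cfrak_\abf)=G$.
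\end{The}

\begin{Rem}
For $p=2$ these are Mauri's curves in other coordinates. For odd $p$ they differ from Mauri's by the alternating exponents. Theorems~1.5 and~1.6 of \cite{Mau} contain refinements that are not part of Theorem~\ref{main}, concerning all possible genera and the number of isogeny classes. We do not reprove these refinements, but see Remark~\ref{rem:two}.
\end{Rem}

\subsection{Relation to the existing literature}

Before \cite{Mau}, the groups $C_p$ had been realized by Zarhin (see \cite{Zar00,Zar04}), and $G_2$ by Cantoral-Farf\'an, Lombardo and Voight \cite{CLV}. The groups $C_{pq}$ come from the Catalan curves, whose Jacobians were known to be simple; see \cite{Haz}.

If $\Jcal$ is simple, the quotient of $\Ccal$ by any nontrivial group of automorphisms is rational. Kallel and Sjerve \cite{KS} classified the actions with this property. In genus at least $2$ they find the groups of Theorem~\ref{main}, together with $C_6$ and the dicyclic groups of order $4p$. Like \cite{Mau}, they rely on the classification of groups with a fixed-point-free representation.

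Lifting Dehn twists to a Galois cover is a standard way to compute monodromy; see Looijenga \cite{Loo} and, for cyclic covers of the line, \cite{McM,Ven,MN}. Boggi and Looijenga \cite{BL} proved that $\End^0(\Jcal)=\Q[G]$ for a very general curve with an action of a finite group $G$, provided that the quotient has genus at least $3$. Theorem~\ref{families} is a statement of the same kind with quotient of genus $0$. The passage from monodromy to number fields is due to Serre \cite{Ser}; see also Terasoma \cite{Ter}.

\subsection{Methods}

To obtain the list, \cite{Mau} also uses the Feit--Thompson theorem and the classification of automorphism groups of hyperelliptic curves. We use instead the fact that the elements of a nontrivial finite subgroup of a division algebra add up to zero. If no element has order $pq$, the trace of this identity says that there is exactly one subgroup of prime order. The count is in the spirit of the idempotent relations of Kani and Rosen \cite{KR}. An element of order $pq$, on the other hand, determines the curve. Here we borrow an involution from the proof of \cite[Theorem~5.1]{Mau}.

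The realization in \cite{Mau} consists of three inductions on the genus. They involve CM types, stable reduction, specialization of torsion points and Masser's specialization theorem, and the groups $C_p$, $C_{pq}$ and $G_2$ are taken from the literature. Our argument imitates the proof that a linear map for which every vector is an eigenvector is a scalar. The homology of $\Cfrak_\abf$ is a vector space over the division algebra $D$ spanned by $G$. It is generated by classes attached to the edges of a cell decomposition. By the Picard--Lefschetz formula, an endomorphism that commutes with enough monodromy multiplies each of these classes by an element of $D$. The same holds for the sum of three consecutive edges, so all the multipliers agree.

None of the results on curves quoted in this introduction is used below. The classical facts that we need are stated in Section~\ref{sec:prelim}.

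\section{Preliminaries}\label{sec:prelim}

Neither $\Aut(\Ccal)$ nor $\End^0(\Jcal)$ changes under an extension of algebraically closed fields, and $\Jcal$ is simple if and only if $\End^0(\Jcal)$ is a division algebra. Every curve over $k$ descends to an algebraically closed subfield that embeds in $\C$. It is therefore enough to prove the necessity in Theorem~\ref{main} over $\C$, and to realize each group by a complex curve defined over a number field. From now on number fields lie in $\C$, and $\Aut$ and $\End^0$ are taken over $\C$. We put $\zeta_n=e^{2\pi i/n}$, and denote by $\varphi$ and $\mu$ the functions of Euler and M\"obius.

\subsection{Curves}

Let $\Ccal$ be a complex curve of genus $g\ge2$, and let $V=H_1(\Ccal,\Q)$, with intersection form $\langle\ ,\ \rangle$. We view $\End^0(\Jcal)$ as a subalgebra of $\End_\Q(V)$. For $H\subset\Aut(\Ccal)$ we have $V^H\cong H_1(\Ccal/H,\Q)$, so $\Ccal/H$ is rational if and only if $V^H=0$.

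For an automorphism $\sigma\ne1$, the formulas of Lefschetz and Eichler \cite[\S V.2]{FK} read
\begin{align}
\#\Fix(\sigma)&=2-\tr(\sigma\mid V),\label{eq:lef}\\
\tr\bigl(\sigma^*\mid H^0(\Ccal,\Omega^1)\bigr)&=1+\sum_{P\in\Fix(\sigma)}\frac{\lambda_P}{1-\lambda_P}.\label{eq:eichler}
\end{align}
Here $\lambda_P$ is the derivative of $\sigma$ at $P$, a root of unity of the same order as $\sigma$. Since $2-2g<0$, formula \eqref{eq:lef} shows that $\Aut(\Ccal)$ acts faithfully on $V$. If $\sigma$ has order $n\ge1$ and the algebra $\Q[\sigma]\subset\End_\Q(V)$ is a field, then $V$ is a vector space over $\Q[\sigma]\cong\Q(\zeta_n)$, and so
\begin{equation}\label{eq:trace}
\tr(\sigma\mid V)=2g\,\frac{\mu(n)}{\varphi(n)}.
\end{equation}

The product of the Dehn twists about disjoint simple closed curves $\delta_1,\dots,\delta_r$ acts on $V$ by the Picard--Lefschetz formula \cite[Proposition~6.3]{FM}:
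\begin{equation}\label{eq:PL}
v\longmapsto v\pm\sum_{j}\langle v,\delta_j\rangle\,\delta_j .
\end{equation}
The sign depends only on the common direction of the twists.

\subsection{Groups}\label{sec:groups}

A finite group $G$ with exactly one subgroup of prime order is a $p$-group, by Cauchy's theorem. By a classical theorem \cite[Theorem~12.5.2]{Hal}, the groups with this property are exactly the $C_{p^n}$ and the $G_{2^n}$, with $n\ge1$. For such a group, let $z$ generate the subgroup of order $p$, which is central, and put
\[
D_G\coloneqq\Q[G]/(1+z+\dots+z^{p-1}).
\]
This is a division algebra of dimension $(1-1/p)|G|=\varphi(|G|)$. Indeed, for $G=C_{p^n}$ it is $\Q(\zeta_{p^n})$. For $G=G_{2^n}$, the map $\sigma\mapsto\zeta_{2^{n+1}}$, $\tau\mapsto j$ identifies it with the subalgebra $\Q(\zeta_{2^{n+1}})\oplus\Q(\zeta_{2^{n+1}})j$ of Hamilton's quaternions.

\subsection{Specialization}

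Let $K$ be a number field and $U\subset\Abb^N_K$ a non-empty open subset. We use thin subsets of $K^N$ in the sense of \cite[Chapter~9]{Ser}. They include the points of any hypersurface, are stable under finite unions, and have density zero when points are ordered by height \cite[\S13.1]{Ser}.

\begin{The}[{\cite[\S10.6]{Ser}}]\label{hilbert}
Let $\rho\colon\pi_1^{\mathrm{et}}(U)\to\GL_r(\Z_\ell)$ be continuous, with image $\Pi$. For all $\abf\in U(K)$ outside a thin set, the homomorphism $\Gal(\overline K/K)\to\Pi$ induced by $\abf$ is surjective.
\end{The}

This is Hilbert's irreducibility theorem, applied to the finite quotient of $\Pi$ by its Frattini subgroup. Now let $\Cfrak\to U$ be any smooth projective family of curves, with Jacobians $\Jfrak_\abf$.

\begin{Def}\label{def:E}
For $\abf\in U(\C)$, let $E_\abf$ be the algebra of $\Q$-linear endomorphisms of $H_1(\Cfrak_\abf,\Q)$ that commute with the monodromy action of some subgroup of finite index of $\pi_1(U(\C),\abf)$.
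\end{Def}

By parallel transport, $\dim_\Q E_\abf$ does not depend on $\abf$.

\begin{Lem}\label{specialize}
We have $\End^0(\Jfrak_\abf)\subset E_\abf$ for all $\abf\in U(K)$ outside a thin set.
\end{Lem}

\begin{proof}
Apply Theorem~\ref{hilbert} to the $\ell$-adic Tate module of the relative Jacobian, and take $\abf$ outside the resulting thin set. An endomorphism of $\Jfrak_\abf$ is defined over a finite extension of $K$, so it commutes with a subgroup of finite index of $\Pi$. The Tate module of $\Jfrak_\abf$ is $H_1(\Cfrak_\abf,\Z)\otimes\Z_\ell$, and the monodromy action of $\pi_1(U(\C),\abf)$ on it factors through $\Pi$. The endomorphism therefore lies in $E_\abf$.
\end{proof}

\section{Possible automorphism groups}\label{sec:possible}

In this section $\Ccal$ is a complex curve of genus $g\ge2$ with simple Jacobian $\Jcal$, and $G=\Aut(\Ccal)$. The following statement contains the necessity in Theorem~\ref{main}.

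\begin{The}\label{possible}
If $G$ is nontrivial, then one of the following holds:
\begin{enumerate}
\item[(a)] $G$ is $C_{p^n}$ or $G_{2^n}$, and $D_G$ embeds in $\End^0(\Jcal)$;
\item[(b)] $G$ is $C_{pq}$ for primes $p\ne q$ with $pq\ne6$, and $\dim_\Q\End^0(\Jcal)=2g$.
\end{enumerate}
\end{The}

\begin{proof}
Either all elements of $G$ have prime power order, or some element has order $pq$ with $p\neq q$ primes. These cases are Lemmas~\ref{primepower} and~\ref{orderpq}.
\end{proof}

Both lemmas rest on the fact that $\End^0(\Jcal)$ is a division algebra. For $\sigma\in G$ the algebra $\Q[\sigma]$ is then a field, so \eqref{eq:trace} applies. If $\sigma\ne1$, then $\sigma-1$ is invertible, so $\Ccal/\langle\sigma\rangle$ is rational.

\begin{Lem}\label{primepower}
If $G$ is nontrivial and all its elements have prime power order, then \textup{(a)} holds.
\end{Lem}

\begin{proof}
The element $s=\sum_{\sigma\in G}\sigma$ of $\End^0(\Jcal)$ satisfies $(\tau-1)s=0$ for every $\tau\in G$, so $s=0$. Compute its trace by \eqref{eq:trace}. The identity contributes $2g$. The $p-1$ generators of a subgroup of prime order $p$ contribute $-2g$ in total. Every other element contributes $0$, because its order is not squarefree. Hence $G$ has exactly one subgroup $\langle z\rangle$ of prime order, and $G$ is $C_{p^n}$ or $G_{2^n}$. Since $z^p=1$ and $z-1$ is invertible, $1+z+\dots+z^{p-1}$ vanishes in $\End^0(\Jcal)$. This gives the embedding of $D_G$.
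\end{proof}

\begin{Lem}\label{orderpq}
If $\sigma\in G$ has order $pq$, with $p\ne q$ primes, then $G=\langle\sigma\rangle$ and \textup{(b)} holds.
\end{Lem}

\begin{proof}
On the rational curve $\Ccal/\langle\sigma^p\rangle$, the automorphism $\sigma$ has order $p$. Choose a coordinate $u$ on this curve that $\sigma$ multiplies by a primitive $p$-th root of unity. Likewise, choose a coordinate $v$ on $\Ccal/\langle\sigma^q\rangle$ that $\sigma$ multiplies by a primitive $q$-th root of unity. Each of $u^p$ and $v^q$ generates the function field of $\Ccal/\langle\sigma\rangle$, so they differ by a M\"obius transformation. No nontrivial power of $\sigma$ fixes both $u$ and $v$, so together they generate $\C(\Ccal)$. Thus $\Ccal$ has an equation
\[
a\,u^pv^q+b\,u^p+c\,v^q+d=0,\qquad ad\ne bc .
\]
Suppose that $abcd\ne0$, and choose $\alpha,\beta$ with $\alpha^p=cd/(ab)$ and $\beta^q=bd/(ac)$. Then $\iota(u,v)=(\alpha/u,\beta/v)$ is an involution of $\Ccal$, and $\iota\sigma\iota=\sigma^{-1}\ne\sigma$. This is impossible, since the only involution in a division algebra is $-1$.

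After inverting $u$ or $v$ or both, we may therefore assume that $a=0$. Then $bc\ne0$, and $d\ne0$ because $\Ccal$ is not rational. Rescaling turns the equation into $u^p+v^q=1$. The Riemann--Hurwitz formula gives $2g=(p-1)(q-1)=\varphi(pq)$, so $pq\ne6$.

As $V$ is a vector space over $\End^0(\Jcal)$, this algebra has dimension at most $2g$. Hence it equals $\Q[\sigma]\cong\Q(\zeta_{pq})$, whose roots of unity are the $\pm\sigma^j$. If $G\ne\langle\sigma\rangle$, then $pq$ is odd and $-\sigma\in G$. By \eqref{eq:trace}, both $\sigma$ and $\sigma^2$ have trace $1$. By \eqref{eq:lef}, $-\sigma$ has three fixed points while its square has only one, which is absurd.
\end{proof}

\section{Cyclic groups of order \texorpdfstring{$p^n$}{a power of p} and generalized quaternion groups}\label{sec:pgroups}

Here we prove Theorem~\ref{families}, whose notation we keep. Write $D=D_G$.

\subsection{Setup}

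The map $t\colon\Pbb^1\to\Pbb^1$ has degree $|G|/p$ and is unramified outside $B$. The set of zeros and poles of $f$ is $t^{-1}(B)$, and their orders are prime to $p$. The product in \eqref{eq:family} has a simple zero or pole at each point above an $a_l$, and no others, because $L$ is even. So $x\colon\Cfrak_\abf\to\Pbb^1$ is a cyclic cover of degree $p$, branched exactly over $t^{-1}(\Sigma)$, where
\[
\Sigma\coloneqq B\cup\{a_1,\dots,a_L\}.
\]
The branch points stay distinct as $\abf$ varies in $U$, so the curves form a smooth projective family $\Cfrak\to U$ over $\Q$.

The group $G$ acts faithfully on $\Cfrak_\abf$ by
\[
\sigma(x,y)=(\zeta_mx,\ \zeta_{pm}y)\qquad\text{and, if $G=G_{2^n}$,}\qquad\tau(x,y)=(1/x,\ iy/x).
\]
For the second formula, note that $f(1/x)=-f(x)/x^2$. We take $z=\sigma^m$, so that $z(x,y)=(x,\zeta_py)$. The quotient by $\langle z\rangle$ is the $x$-line. Hence $1+z+\dots+z^{p-1}$ acts as zero on homology, and
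\begin{equation}\label{eq:Din}
D\subset\End^0(\Jfrak_\abf).
\end{equation}
The map $t\colon\Cfrak_\abf\to\Pbb^1$ is $G$-invariant of degree $|G|$, so it is the quotient by $G$. It is unramified outside $\Sigma$, every point above $\Sigma$ is fixed by $z$, and the local monodromy at $a_l$ is $z^{(-1)^l}$.

\subsection{A basis of the homology}

We work at a convenient base point $\abf\in U(\C)$. Place $a_1,\dots,a_L$ in cyclic order on the circle $|t|=3$, with $a_1=3i$ and $a_4=-3i$. Let $\Gamma\subset\Pbb^1(\C)$ be the graph with vertices $a_l$ formed by this circle and, if $G=G_{2^n}$, by the diameter from $a_1$ to $a_4$. It has two properties:
\begin{itemize}
\item every edge joins a vertex of odd index to a vertex of even index;
\item every face is a polygon with at least four sides, and contains exactly one point of $B$.
\end{itemize}
Put $X=\Cfrak_\abf(\C)$ and $V=H_1(X,\Q)$. A connected cover of a disc branched over at most one point is a disc. Hence $t^{-1}(\Gamma)$ is the $1$-skeleton of a $G$-invariant cell decomposition of $X$.

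Let $\gamma$ be a path in $X$ whose endpoints lie above $\Sigma$. They are fixed by $z$, so $\gamma-z\gamma$ is a cycle. Denote its class by $[\gamma]\in V$. This class is invariant under homotopy with fixed endpoints and additive under concatenation, and $[h\gamma]=h[\gamma]$ for $h\in G$.

\begin{Lem}\label{basis}
Choose one oriented edge $\gamma$ of $X$ above each edge of $\Gamma$. The classes $[\gamma]$ form a basis of $V$ over $D$.
\end{Lem}

\begin{proof}
Let $M_2\to M_1\to M_0$ be the cellular chain complex of $X$ over $\Q$. Every $\Q[G]$-module splits functorially as $M=M^{\langle z\rangle}\oplus(1-z)M$. Hence $V=(1-z)V$ is the first homology of the complex $(1-z)M_\bullet$. The element $z$ fixes every vertex. It also maps every oriented $2$-cell to itself, since it fixes the point of that cell above $B$. So $(1-z)M_0=(1-z)M_2=0$, and $V=(1-z)M_1$. Finally, the chosen edges form a basis of $M_1$ over $\Q[G]$, and $d\mapsto d(1-z)$ is an isomorphism $D\to(1-z)\Q[G]$.
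\end{proof}

In particular, the genus of the family satisfies
\begin{equation}\label{eq:genus}
2g\ge L\dim_\Q D\ge6\dim_\Q D .
\end{equation}

\subsection{Monodromy}

Call a path $\gamma$ in $X$ a \emph{vanishing path} if $t\circ\gamma$ is a simple arc that joins some $a_l$ of odd index and some $a_l$ of even index, and meets $\Sigma$ nowhere else. Every edge of $X$ is a vanishing path. Recall the algebra $E_\abf$ of Definition~\ref{def:E}.

\begin{Lem}\label{line}
If $\gamma$ is a vanishing path and $e\in E_\abf$, then $e[\gamma]\in D[\gamma]$.
\end{Lem}

\begin{proof}
Thicken the arc $t\circ\gamma$ to a closed disc $\Delta$ that contains no further point of $\Sigma$. The local monodromies at the two endpoints are $z$ and $z^{-1}$, so the monodromy along $\partial\Delta$ is trivial. Thus $t^{-1}(\partial\Delta)$ consists of $|G|$ disjoint circles, permuted simply transitively by $G$. When $\Delta$ shrinks to the arc, one of them runs along $\gamma$ and returns along $z\gamma$. With suitable orientations, their classes are therefore the $h[\gamma]$ for $h\in G$. Let $T$ be the product of the Dehn twists about these circles. By \eqref{eq:PL} it acts on $V$ as $1\pm N$, where
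\[
N(v)=\sum_{h\in G}\langle v,h[\gamma]\rangle\,h[\gamma].
\]
We have $N^2=0$, because the circles are disjoint.

Turning the two endpoints once around each other inside $\Delta$ defines a loop in $U(\C)$. This motion extends to an isotopy of the sphere, supported in $\Delta$, from the identity to the Dehn twist about $\partial\Delta$. Lifting the isotopy to the family shows that the monodromy of the loop is a lift of that twist to $X$. One such lift is $T$, which commutes with $G$, and the others are the $hT$ with $h\in G$. So $T^{|G|}$ belongs to the monodromy group. It follows that $e$ commutes with $T^r=1\pm rN$ for some $r\ge1$. Hence $e$ commutes with $N$ and preserves $N(V)$.

It remains to see that the inclusion $N(V)\subset D[\gamma]$ is an equality. Since
\[
\langle v,N(v)\rangle=\sum_{h\in G}\langle v,h[\gamma]\rangle^2
\]
is a sum of rational squares, $\ker N$ is the orthogonal complement of $D[\gamma]$. So $N(V)$ and $D[\gamma]$ have the same dimension.
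\end{proof}

\begin{Pro}\label{commutant}
We have $E_\abf\subset D$.
\end{Pro}

\begin{proof}
Let $e\in E_\abf$; note that $e$ is only assumed to be $\Q$-linear. By Lemmas~\ref{basis} and~\ref{line}, for each edge $\gamma$ of $X$ there is a unique $d_\gamma\in D$ with $e[\gamma]=d_\gamma[\gamma]$. It does not depend on the orientation of $\gamma$.

Let $\gamma_1,\gamma_2,\gamma_3$ be consecutive sides of a $2$-cell of $X$. They lie above consecutive sides of a face of $\Gamma$. That face has at least four sides, so these three are distinct and form a simple arc, whose endpoints have indices of opposite parity. Pushing the path $\gamma_1\gamma_2\gamma_3$ slightly into the $2$-cell, with its endpoints fixed, turns it into a vanishing path. By Lemma~\ref{line}, there is $d\in D$ such that
\[
d_{\gamma_1}[\gamma_1]+d_{\gamma_2}[\gamma_2]+d_{\gamma_3}[\gamma_3]
=e[\gamma_1\gamma_2\gamma_3]
=d\bigl([\gamma_1]+[\gamma_2]+[\gamma_3]\bigr).
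\]
The three classes are independent over $D$ by Lemma~\ref{basis}, so $d_{\gamma_1}=d_{\gamma_2}=d_{\gamma_3}$.

Thus $d_\gamma$ is constant along the boundary of each $2$-cell. As $X$ is a connected surface, one can pass from any $2$-cell to any other by crossing edges. So $d_\gamma$ takes a single value $d$ on all edges of $X$. The classes of all these edges span $V$ over $\Q$, by Lemma~\ref{basis}, and therefore $e=d$.
\end{proof}

\subsection{Proof of Theorem~\ref{families}}

By Proposition~\ref{commutant}, the inequality $\dim_\Q E_\abf\le\dim_\Q D$ holds at one point of $U(\C)$, hence at all of them. By \eqref{eq:Din} and Lemma~\ref{specialize}, we get $\End^0(\Jfrak_\abf)=D$ for all $\abf\in U(K)$ outside a thin set. For these $\abf$ the Jacobian is simple.

Apply Theorem~\ref{possible} to $G'=\Aut(\Cfrak_\abf)$, which contains $G$. By \eqref{eq:genus}, the genus is at least $3$ and case (b) does not occur. So $G'$ is a $p$-group and $D_{G'}$ embeds in $D$. Comparing dimensions gives $|G'|\le|G|$, that is, $G'=G$. \qed

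\begin{Rem}\label{rem:two}
For $G=C_{2^n}$ with $n\ge2$, the parity of $L$ and of the indices plays no role, since $m$ is even and $z=z^{-1}$. Two consecutive sides then suffice in Proposition~\ref{commutant}, and the proof works for any $L\ge3$ points on the circle. This is the range of $L$ in \cite[Theorem~1.5]{Mau} for $p=2$.
\end{Rem}

\section{Cyclic groups of order \texorpdfstring{$pq$}{pq}}

The proof of Lemma~\ref{orderpq} leaves only one candidate, the Catalan curve. The simplicity of its Jacobian is known \cite{Haz}. We include a proof, which is the usual criterion for a CM type to be primitive, checked by Eichler's formula.

\begin{The}\label{catalan}
Let $p\ne q$ be primes with $pq\ne6$. The curve $\Ccal\colon u^p+v^q=1$ has genus at least $2$, simple Jacobian, and automorphism group $C_{pq}$.
\end{The}

\begin{proof}
We have $2g=\varphi(pq)\ge4$. Let $\sigma(u,v)=(\zeta_pu,\zeta_qv)$. The quotients by $\langle\sigma^p\rangle$ and $\langle\sigma^q\rangle$ are the $u$-line and the $v$-line, so all eigenvalues of $\sigma$ on $V=H_1(\Ccal,\Q)$ have order $pq$. Hence $F=\Q[\sigma]$ is a field isomorphic to $\Q(\zeta_{pq})$, and $V$ has dimension one over it. Identify $V$ with $F$.

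By \eqref{eq:trace} and \eqref{eq:lef}, $\sigma$ has a single fixed point. Let $\lambda$ be its derivative there, a root of unity of order $pq$. For $r$ prime to $pq$, formula \eqref{eq:eichler} gives
\begin{equation}\label{eq:onepoint}
\tr\bigl((\sigma^r)^*\mid H^0(\Ccal,\Omega^1)\bigr)=\frac1{1-\lambda^r}.
\end{equation}

Let $E=\End^0(\Jcal)$. Since $E$ contains $F$, the faithful $E$-module $V$ is simple, and $F_0=\End_E(V)$ is a subfield of $\End_F(V)=F$. By the double centralizer theorem, $E=\End_{F_0}(F)$. In particular every $\theta\in\Gal(F/F_0)$ is a unit of $E$. If $\theta(\sigma)=\sigma^r$, then $\theta\sigma\theta^{-1}=\sigma^r$ in $E$. So $\sigma$ and $\sigma^r$ have the same trace on $H^0(\Jcal,\Omega^1)=H^0(\Ccal,\Omega^1)$, and \eqref{eq:onepoint} gives $r\equiv1\pmod{pq}$. Thus $F_0=F$ and $E=F$. The Jacobian is simple, and $\Aut(\Ccal)=\langle\sigma\rangle$ by Lemma~\ref{orderpq}.
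\end{proof}

\section{The trivial group}

For the last group we deform the hyperelliptic curves of Section~\ref{sec:pgroups} to plane quartics, in the classical way.

\begin{The}\label{trivial}
Some smooth plane quartic over $\Q$ has simple Jacobian and trivial automorphism group.
\end{The}

\begin{proof}
Take $G=C_2$ and $L=6$, so that $D=\Q$. After rescaling $y$, the family $\Cfrak\to U$ is $y^2=x\prod_{l=1}^6(x-a_l)$. Choose a ternary quartic form $Q_\abf$, with coefficients in $\Q[a_1,\dots,a_6]$, such that $Q_\abf(1,x,x^2)=x\prod_l(x-a_l)$. In the weighted projective space $\Pbb(1,1,1,2)$, consider the equations
\[
w^2=Q_\abf(x_0,x_1,x_2),\qquad sw=x_0x_2-x_1^2 .
\]
Let $U'\subset\Abb^7_\Q$ be the open set of parameters $(\abf,s)$ for which they define a smooth curve. The fibres with $s\ne0$ are plane quartics. The set $U'$ contains $U\times\{0\}$, and over this subset the family is $\Cfrak\to U$.

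A subgroup of finite index of $\pi_1(U'(\C))$ pulls back to one of $\pi_1(U(\C))$. At the base point of Section~\ref{sec:pgroups} we thus have $E_{(\abf,0)}\subset E_\abf\subset\Q$, by Proposition~\ref{commutant}. Lemma~\ref{specialize}, applied to $U'$, now provides a rational point with $s\ne0$ whose fibre $\Ccal$ has $\End^0(\Jcal)=\Q$. Its Jacobian is simple. A nontrivial automorphism of $\Ccal$ would act as $-1$ on homology, so it would be an involution with rational quotient. But a smooth plane quartic is not hyperelliptic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By the reduction at the start of Section~\ref{sec:prelim}, the necessity follows from Theorem~\ref{possible}. The groups in (i) and (iii) are realized by Theorem~\ref{families}, those in (ii) by Theorem~\ref{catalan}, and the trivial group by Theorem~\ref{trivial}. In each case the curve can be defined over $\Q$, hence over $k$.
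\end{proof}

\end{document}
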